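# Stationary chronology protection without rotational symmetry, and its failure above three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine in which dimensions the classical energy conditions forbid a stationary time machine confined to a bounded region of space. In 2+1 dimensions the null energy condition is enough: if space is complete and noncompact, closed timelike curves either are absent or occur outside every compact set. The proof uses no rotational symmetry and no falloff conditions, and it allows any topology and any cosmological constant. We also bound the violation of the null energy condition from below by the time gained around a loop. In every higher dimension we show that the statement is false. We construct smooth, geodesically complete stationary metrics which contain closed timelike curves, obey the dominant and strong energy conditions, and are exactly Minkowski or anti-de Sitter outside a world tube.

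## 1 Introduction

Einstein's equations admit closed timelike curves (CTCs), and it is an old question whether positivity of energy excludes them. The theorems of Tipler [1] and Hawking [2] restrict the formation of CTCs from regular initial data. They do not apply to stationary spacetimes such as Gödel's [3], where the CTCs have always been present. Gödel's matter is not exotic, but it fills all of space. One may therefore hope that a *localized* stationary time machine needs negative energy.

In 2+1 dimensions this is known under extra assumptions. Menotti and Seminara proved it for rotationally symmetric, asymptotically conical spacetimes with $\Lambda=0$ [4]. They extended the argument to nonsymmetric sources, on the condition that their Fermi–Walker polar coordinates never degenerate [5]. Raeymaekers [6] kept rotational symmetry, allowed a cosmological constant, and removed all falloff conditions. He showed that a bounded band of timelike circles violates the null energy condition (NEC), and asked for extensions to less symmetric and to higher-dimensional spacetimes. We answer both questions for smooth metrics with a timelike Killing vector.

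Our first result, Theorem 1, removes rotational symmetry in 2+1 dimensions, with no assumption on caustics or asymptotics. Theorem 2 is a quantitative version. Without symmetry there is no preferred family of circles, so we produce a suitable curve by a variational problem and move it outwards at unit speed. The NEC controls the time gained around the curve during this motion, and caustics only help.

Our second result, Theorem 3, is that there is no extension to dimension $D\geq4$, even under much stronger hypotheses. The closest earlier example we know is Bonnor's rotating dust cloud [7]. It has CTCs, positive density and zero total mass, but it is singular at the centre. Among time-dependent models, Ori's [8] obey the energy conditions but are not claimed to be geodesically complete, and Krasnikov's [9] is singularity-free and obeys the weak energy condition. Our examples are complete, obey the dominant energy condition, and coincide with the vacuum outside a tube. In the anti-de Sitter (AdS) case, no term in the near-boundary expansion of the metric detects them.

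## 2 Chronology protection for general stationary 3D metrics

### 2.1 Stationary metrics

We set $8\pi G=1$, so that $G_{\mu\nu}+\Lambda g_{\mu\nu}=T_{\mu\nu}$. A stationary spacetime will mean $\mathbb R\times\Sigma$ with a smooth metric

$$g=-N^2(dt+A)^2+h. \tag{2.1}$$

Here $\Sigma$ is connected, oriented and without boundary. It carries the function $N>0$, the one-form $A$ and the Riemannian metric $h$. Distances, derivatives and integrals on $\Sigma$ refer to $h$.

We assume that $h$ is complete. Geodesics of $h$ lift to spacetime geodesics orthogonal to $\partial_t$, so this is weaker than geodesic completeness of $g$.

Let $u=N^{-1}\partial_t$, $F=dA$ and $F^2=F_{ij}F^{ij}$. Let $e_i$ be an orthonormal frame of $h$, lifted orthogonally to $u$. In any dimension, the Ricci tensor is given by the standard formulas (see e.g. [10])

$$\begin{aligned}
\mathrm{Ric}(u,u)&=\frac{\Delta N}{N}+\frac14N^2F^2,\\
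\mathrm{Ric}(u,e_i)&=\frac1{2N^2}\nabla^j(N^3F_{ji}),\\
\mathrm{Ric}(e_i,e_j)&=\mathrm{Ric}^h_{ij}-\frac{\nabla_i\nabla_jN}{N}+\frac12N^2F_{ik}F_j{}^k .
\end{aligned}\tag{2.2}$$

Chronology is governed by the Fermat length [11] of an oriented closed curve $c$ in $\Sigma$,

$$\ell(c)=\oint_c\Big(\frac{ds}{N}-A\Big). \tag{2.3}$$

A curve in spacetime is future timelike exactly when $dt>ds/N-A$. Hence $c$ is the projection of a future-directed CTC if and only if $\ell(c)<0$. We call $-\ell(c)$ the time gained around $c$.

If one CTC exists, then every event lies on one, since a traveller can go to $c$, circle it many times and return. We therefore call the CTCs *localized* if there is a compact $K\subset\Sigma$ such that $\mathbb R\times(\Sigma\setminus K)$ contains none. For the rotationally symmetric metrics of [6], this means that $g_{\phi\phi}\geq0$ outside a bounded range of radii.

For the rest of this section $\Sigma$ is a surface, and we write $F=\beta\,\mathrm{vol}_h$. We will prove the following.

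**Theorem 1.** *Let (2.1) be a 2+1-dimensional stationary spacetime with $h$ complete and $\Sigma$ not a torus. Suppose that the NEC holds and that $\mathbb R\times(\Sigma\setminus K)$ contains no CTC for some compact $K$. Then the spacetime contains no CTC, and $\Sigma$ has genus zero.*

For compact $\Sigma$ one may take $K=\Sigma$. Each hypothesis is needed:

- A flat torus with $N=1$ and a large constant $A$ is a vacuum solution with CTCs.
- The spinning cone is a vacuum solution with localized CTCs and incomplete $h$.
- The 3D Gödel universe obeys the NEC, and its CTCs are not localized.
- Examples with localized CTCs that violate the NEC are given in [6].

### 2.2 An identity along equidistant curves

Take Gaussian normal coordinates based on any smooth curve in $\Sigma$,

$$h=d\rho^2+J(\rho,y)^2dy^2,$$

with $(\rho,y)$ positively oriented. All quantities may depend on $y$, and a prime denotes $\partial_\rho$. Define

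$$\kappa=\mathrm{div}\Big(\frac{\nabla\rho}{N}\Big)-\beta=\frac1J\Big(\frac JN\Big)'-\beta. \tag{2.4}$$

If a curve of constant $\rho$ is displaced by $\psi\,\partial_\rho$, the first variation of its Fermat length is $\int\psi\kappa\,ds$.

Consider the null vector $k=u+e_2$, where $e_2=J^{-1}\partial_y$. The Gauss curvature of $h$ is $-J''/J$, and $\Delta N-\nabla_2\nabla_2N=N''$. Thus (2.2) gives

$$T(k,k)=-\frac{J''}{J}+\frac{N''}{N}+N^2\beta^2+\frac{(N^3\beta)'}{N^2}.$$

Put $P=N^2J\kappa=NJ'-N'J-N^2\beta J$. Then

$$\begin{aligned}
P'&=NJ''-N''J-(N^2\beta)'J-N^2\beta J',\\
NJ\,T(k,k)&=-NJ''+N''J+(N^2\beta)'J+NN'\beta J+N^3\beta^2J .
\end{aligned}$$

The right-hand sides add up to $-N\beta P$. Therefore

$$\Big(e^{\int_0^\rho N\beta}\,N^2J\kappa\Big)'=-\,e^{\int_0^\rho N\beta}\,NJ\,T(k,k). \tag{2.5}$$

Under the NEC, the inequality $\kappa\leq0$ is thus preserved along each normal geodesic.

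With rotational symmetry, (2.5) is the identity of [6], and the exponential is the boost factor used there. That paper also anticipated that such an identity should hold wherever a normal coordinate exists. Two obstacles remain: $\kappa$ has no definite sign along a general CTC, and normal coordinates break down.

We deal with the second obstacle now. By a *region* we mean a closed two-dimensional submanifold $E\subset\Sigma$ with smooth compact boundary. It need not be connected or compact. Let $\rho=\mathrm{dist}(\cdot,E)$.

On $\Sigma\setminus E$, the function $\rho$ is smooth away from the cut locus, which is a closed set of measure zero. It is also locally semiconcave, meaning that in a chart it is a concave function plus a smooth one [12]. The distribution

$$\nu=\mathrm{div}(\nabla\rho/N)-\beta$$

is therefore a Radon measure, locally bounded above by a multiple of the area measure. In particular its restriction to the cut locus is nonpositive, so

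$$\nu\leq\kappa\,\mathrm{vol}_h\qquad\text{on }\Sigma\setminus E. \tag{2.6}$$

### 2.3 Localized CTCs violate the null energy condition

Orient the boundary of a region $E$ in the usual way and write $\Phi(E)=\ell(\partial E)$.

If there is a CTC, there is a smooth *simple* closed curve with $\ell<0$. To obtain it, perturb the projected curve until it has only transverse double points, resolve these compatibly with the orientation, and round the corners. This changes the total Fermat length arbitrarily little, so one of the resulting simple curves has $\ell<0$. If $\Sigma$ has genus zero, as the plane and the cylinder do, this curve is the oriented boundary of a region.

We measure the violation of the NEC at a point by

$$V=\max_{|e|=1}\ \max\{0,-T(u+e,u+e)\}.$$

**Theorem 2.** *Let $h$ be complete. Suppose that $\mathbb R\times(\Sigma\setminus K)$ contains no CTC, where $K$ is a compact subset of an open ball $B(p,r_0)$. Let $E_0$ be a region with $\Phi(E_0)=-\tau<0$, and let $U$ be the set of points at distance at most $2r_0$ from $\partial E_0$. Then*

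$$\int_U V\sqrt{-g}\;d^2x\ \geq\ \frac{N_0^2\,e^{-\omega r_0}}{r_0}\,\tau,\qquad N_0=\min_UN,\quad \omega=\max_U N|\beta| . \tag{2.7}$$

The proof has five steps. Steps 1–4 apply to any region $E_0$ with nonempty boundary and any numbers $0<s'<s<r_0$. We will use them again in section 2.4.

**Step 1: a functional on functions.** Let $\mathrm{Per}$ denote the perimeter with weight $1/N$. For a set $G$ of finite perimeter whose symmetric difference $G\triangle E_0$ is bounded, put

$$\Phi(G)=\mathrm{Per}(G)-\oint_{\partial E_0}A-\int(1_G-1_{E_0})\beta .$$

By Stokes' theorem this agrees with the earlier definition on regions. For a Lipschitz function $f$ with $df$ compactly supported, put

$$\mathcal F(f)=\int\frac{|\nabla f|}{N}+\int df\wedge A .$$

Call $f$ *admissible* if in addition $0\leq f\leq1$ and $f=1_{E_0}$ outside a compact set. For admissible functions we have

$$\mathcal F(f)=\int_0^1\Phi(\{f\geq\alpha\})\,d\alpha, \tag{2.8}$$

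$$\mathcal F(\max(f,\tilde f))+\mathcal F(\min(f,\tilde f))=\mathcal F(f)+\mathcal F(\tilde f). \tag{2.9}$$

The first equation is the coarea formula. The second holds for the integrands almost everywhere.

Suppose an admissible $f$ equals $1$ near $K$ and has $\mathcal F(f)<0$. We can smooth $f$ while keeping these properties. By (2.8) and Sard's theorem, some regular level set with $0<\alpha<1$ has a component with $\ell<0$. This gives a CTC over $\Sigma\setminus K$.

**Step 2: a curve on which $\kappa$ has a sign.** We minimize a penalized Fermat length. Minimizing length minus flux over boundaries goes back to Taimanov's work on magnetic geodesics [13]. The penalization is Gromov's $\mu$-bubble method [14].

Choose a compact smooth domain $W$ with

$$\{\mathrm{dist}(\cdot,\partial E_0)\leq s\}\subset\mathrm{int}\,W,\qquad W\subset\{\mathrm{dist}(\cdot,\partial E_0)<r_0\}.$$

Choose a smooth function $q$ on $\mathrm{int}\,W$ such that:

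- $q=0$ within distance $s$ of $\partial E_0$;
- $q\leq0$ in $E_0$ and $q\geq0$ outside $E_0$;
- $|q|\to\infty$ at $\partial W$.

Define

$$Q(G)=\int(1_G-1_{E_0})\,q=\int_{G\triangle E_0}|q| .$$

Among sets of finite perimeter with $G\triangle E_0\Subset\mathrm{int}\,W$, the functional $\Phi+Q$ has a minimizer $E$ with smooth boundary. This is Proposition 12 of [15], with weight $1/N$ and prescribed function $N(\beta-q)$. It is stated there with $\partial W$ present on both sides of $\partial E_0$. Its proof uses a barrier at each boundary component, followed by compactness and interior regularity, and applies unchanged if one or both sides have no boundary.

The first variation gives

$$\kappa=-q\quad\text{on }\partial E. \tag{2.10}$$

The problem has a useful symmetry. Reverse the orientation of $\Sigma$, replace all regions by the closures of their complements, and replace $q$ by $-q$. Then $\Phi$, $Q$ and $V$ are unchanged. We may therefore assume that any one given point lies in $E$.

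**Step 3: propagating the sign.** Let $\rho=\mathrm{dist}(\cdot,E)$ and

$$\Omega=\{x\notin E_0:\ 0<\rho(x)<s\}.$$

Take $x\in\Omega$ off the cut locus, with nearest point $y\in\partial E$. The segment from $y$ to $x$ lies in $U$.

If $y\notin E_0$, then $q(y)\geq0$. If $y\in E_0$, the segment meets $\partial E_0$, so $q(y)=0$. In both cases $\kappa(y)\leq0$ by (2.10). Integrating (2.5) along the segment gives

$$(J\kappa)(x)\leq N_0^{-2}e^{\omega s}\int_0^{\rho(x)}NJV\,d\rho .$$

We integrate this over $\Omega$ with respect to $d\rho\,dy$. The segments have length at most $s$, and segments from different $y$ are disjoint before the cut locus. Since $NJ=\sqrt{-g}$ in these coordinates,

$$\int_\Omega\max(\kappa,0)\ \leq\ \mathcal E:=r_0N_0^{-2}e^{\omega r_0}\int_UV\sqrt{-g}\;d^2x. \tag{2.11}$$

In particular, by (2.6), the NEC implies $\nu\leq0$ on $\Omega$.

**Step 4: moving the curve.** We claim that for each $\varepsilon>0$ there is an admissible $f$, equal to $1$ on $\{\rho\leq s'\}$, such that

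$$\mathcal F(f)\leq\Phi(E_0)+\varepsilon+\int w\,d\nu. \tag{2.12}$$

Here $w$ has compact support in $\Omega$ and satisfies $0\leq w\leq1$. It equals $1$ at all points with $\varepsilon\leq\rho\leq s'$ and $\mathrm{dist}(\cdot,E_0)\geq\varepsilon$.

Let $f_E$ equal $1$ within distance $\eta$ of $E$, equal $0$ beyond distance $2\eta$, and be linear in the distance in between. Define $f_{E_0}$ in the same way. As $\eta\to0$, we have $\mathcal F(f_E)\to\Phi(E)$ and $\mathcal F(f_{E_0})\to\Phi(E_0)$.

For $0<\alpha<1$, the set $G=\{\min(f_E,f_{E_0})\geq\alpha\}$ contains $E\cap E_0$ and lies within $2\eta$ of $E_0$. If $2\eta<s$, then for almost every $\alpha$ it is a competitor in Step 2, and $Q(G)\leq Q(E)$. Minimality gives $\Phi(G)\geq\Phi(E)$, so by (2.8)

$$\mathcal F(\min(f_E,f_{E_0}))\geq\Phi(E).$$

Put $f_0=\max(f_E,f_{E_0})$. By (2.9), for sufficiently small $\eta<\varepsilon/2$,

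$$\mathcal F(f_0)\leq\Phi(E_0)+\varepsilon .$$

Now let $\chi$ be a nonincreasing Lipschitz function, equal to $1$ on $[0,s']$ and supported in $[0,s)$. Put

$$f=\max(f_0,\chi(\rho)),\qquad w=f-f_0 .$$

Since $f_0=1$ on a neighbourhood of $E\cup E_0$, the function $w$ has the stated properties. Almost everywhere on $\{w>0\}$,

$$|\nabla f|=-\nabla\rho\cdot\nabla f,\qquad |\nabla f_0|\geq-\nabla\rho\cdot\nabla f_0 .$$

Elsewhere $\nabla w=0$ almost everywhere. Hence

$$\mathcal F(f)-\mathcal F(f_0)\leq-\int\frac{\nabla\rho\cdot\nabla w}{N}-\int w\beta=\int w\,d\nu ,$$

which proves (2.12).

**Step 5: conclusion.** Choose $s'<s<r_0$ with $K\subset B(p,s')$. By the symmetry in Step 2, we may assume $p\in E$. Then $f=1$ near $K$, so $\mathcal F(f)\geq0$ by Step 1. Combining (2.6), (2.11) and (2.12),

$$0\leq-\tau+\varepsilon+\mathcal E .$$

Letting $\varepsilon\to0$ gives (2.7). ∎

### 2.4 Surfaces with handles

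We now prove Theorem 1. Its hypotheses give $V=0$, so Theorem 2 implies

$$\Phi(E)\geq0\quad\text{for every region }E\subset\Sigma. \tag{2.13}$$

In genus zero this excludes CTCs. It remains to show that (2.13) and the NEC are incompatible with positive genus, unless $\Sigma$ is a torus. We use a cyclic cover, as in [15], and a limit of distance functions, as in the splitting theorem [16].

Suppose $\Sigma$ contains a nonseparating simple closed curve. Cut along it and glue copies indexed by $\mathbb Z$ to form a connected cyclic cover $\tilde\Sigma$. The lifted metric is complete and obeys the NEC. Let $H$ be the union of the copies with index $\leq0$. Let $\Phi_*$ be the infimum of $\Phi$ over regions of $\tilde\Sigma$ that differ from $H$ by a bounded set.

**The infimum is finite.** Let $\psi$ be a compactly supported Lipschitz function on $\tilde\Sigma$, and let $\bar\psi$ be its sum over the fibres. The triangle inequality gives $\mathcal F(\psi)\geq\mathcal F(\bar\psi)$. Smoothing, the coarea formula and (2.13) give $\mathcal F(\bar\psi)\geq0$.

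Fix one function $f_*$ admissible relative to $H$. Since $\mathcal F$ is subadditive, every admissible $f$ satisfies

$$\mathcal F(f)\geq\mathcal F(f-f_*)-\mathcal F(-f_*)\geq-\mathcal F(-f_*).$$

Taking $f=f_E$ and $\eta\to0$ shows that $\Phi_*>-\infty$. By smoothing and (2.8), we also have $\mathcal F(f)\geq\Phi_*$ for every admissible $f$.

**Almost minimizers make $\nu$ small.** Let $x_k$, $k\in\mathbb Z$, be the deck translates of a point $x_0$, and put $l=\mathrm{dist}(x_0,x_1)$. Fix an integer $R\geq1$, and choose a region $E_0$ in the above class with $\Phi(E_0)<\Phi_*+1/R$.

The points $x_k$ leave every bounded set as $|k|\to\infty$. So there is $k_0\geq1$ such that

$$\mathrm{dist}(x_k,E_0)\geq R+1,\qquad \mathrm{dist}(x_{-k},\tilde\Sigma\setminus E_0)\geq R+1\qquad\text{for all }k\geq k_0 .$$

Apply Steps 1–4 on $\tilde\Sigma$ with $s'=(k_0+1)l+2R+1$ and $\varepsilon=1/R$. Using the symmetry of Step 2 together with $k\to-k$, we may assume $x_0\in E$.

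Since $E\triangle H$ is bounded, $\rho(x_k)\to\infty$ as $k\to+\infty$. Let $k$ be the least integer $\geq k_0$ with $\rho(x_k)\geq R+1$. Then

$$\rho(x_k)\leq\max(k_0l,\ R+1+l).$$

On $B(x_k,R)$ we therefore have $1\leq\rho\leq s'$ and $\mathrm{dist}(\cdot,E_0)\geq1$, so $w=1$ there. As $\nu\leq0$ on $\Omega$ and $\mathcal F(f)\geq\Phi_*$, inequality (2.12) yields

$$|\nu|\big(B(x_k,R)\big)\leq 2/R. \tag{2.14}$$

**The limit.** Translate $\rho-\rho(x_k)$ by the deck transformation that takes $x_k$ to $x_0$, and call the result $\rho_R$. These functions are 1-Lipschitz and vanish at $x_0$. Pass to a subsequence along which the choice of orientation is fixed and $\rho_R\to\rho_\infty$ locally uniformly. By (2.14),

$$\mathrm{div}(\nabla\rho_\infty/N)=\beta$$

holds on all of $\tilde\Sigma$ in the sense of distributions. Elliptic regularity shows that $\rho_\infty$ is smooth.

For fixed $x$ and $r$ and large $R$, the minimum of $\rho_R$ on the closed ball of radius $r$ about $x$ is $\rho_R(x)-r$. This property passes to the limit, so $|\nabla\rho_\infty|=1$.

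By completeness, the gradient flow identifies $\tilde\Sigma$ with $\mathbb R\times\rho_\infty^{-1}(0)$. Hence $\tilde\Sigma$ is a plane or a cylinder, and its fundamental group is cyclic. But that group contains the commutator subgroup of $\pi_1(\Sigma)$. For an oriented surface of positive genus other than the torus, $\pi_1$ contains a free group of rank two, so its commutator subgroup is not cyclic. This contradiction proves Theorem 1. ∎

In the rotationally symmetric case, a circle of minimal Fermat length plays the role of $\partial E$ and no cut locus intervenes, so one recovers the argument of [6]. The nondegeneracy condition of [5] is not needed because of (2.6): the cut locus contributes to $\nu$ with the same sign as positive null energy.

## 3 Examples: time machines with a vacuum exterior in higher dimensions

We now show that Theorem 1 has no analogue for $D=n+1\geq4$. The dominant energy condition (DEC) requires $T(X,Y)\geq0$ for all future causal $X,Y$. The strong energy condition (SEC) requires $\bar T(X,X)\geq0$ for all causal $X$, where $\bar T=T-\frac{\mathrm{tr}\,T}{n-1}g$.

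**Theorem 3.** *For every $D\geq4$, $\Lambda\leq0$ and $r_*>0$, there is a smooth stationary metric on $\mathbb R\times\mathbb R^{D-1}$ such that:*

1. *outside a tube of area radius $r_*$, it is exactly Minkowski space ($\Lambda=0$) or global AdS ($\Lambda<0$);*
2. *it obeys the DEC and the SEC everywhere;*
3. *it is geodesically complete;*
4. *it contains CTCs.*

The terms of (2.2) that are quadratic in $F$ strictly obey the energy conditions. A strong vorticity field without zeros can therefore compensate for a core of negative mass. A distant shell of ordinary matter then cancels both the mass and the angular momentum of the core.

### 3.1 The metric

Fix a smooth function $\theta$ with $\theta=0$ on $(-\infty,0]$, $\theta=1$ on $[1,\infty)$ and $\theta'>0$ on $(0,1)$. We will choose three parameters in the following order: $\lambda>0$, then $R\geq2$, then $L\in[R,\infty]$. The cosmological constant is $\Lambda=-n(n-1)/(2L^2)$.

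In (2.1) take

$$h=\frac{dr^2}{Z}+r^2d\Omega_{n-1}^2,\qquad N^2=Ze^{2\delta},\qquad Z=1+\frac{r^2}{L^2}-\frac{m(r)}{r^{n-2}},$$

$$m=-\theta(2r-1)+\theta\Big(\frac{r-R}{3R}\Big),\qquad \delta'=\frac{m'}{2Zr^{n-2}},\qquad\delta(1)=0 .$$

Thus $m=0$ for $r\leq\frac12$ and for $r\geq4R$, while $m=-1$ on $[1,R]$. Since $m\leq0$, we have $Z\geq1$.

Let $x,y,z$ be the first three Cartesian coordinates on $\mathbb R^n$. Put $\sigma^2=x^2+y^2$ and $\xi=(x\,dy-y\,dx)/r^2$. We take

$$A=\lambda\big(a(r)\,\xi+\zeta(r)\,\sigma^2dz\big), \tag{3.1}$$

$$\zeta=1-\theta(r-1),\qquad a=\big(1-\theta(2r-1)\big)r^2+\theta(2r-1)\Big(1-\theta\big(\tfrac rR-2\big)\Big)\frac{r^{2-n}}{N^2}.$$

The metric is smooth at the origin, where $a=r^2$ and $m=0$. For $r\geq4R$ it is Minkowski or AdS, after a constant rescaling of $t$.

For $A=0$ the metric has the form of an Einstein cluster [17]. The static spherical field equations give zero radial pressure, and energy density and tangential pressure

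$$\mu=\frac{(n-1)m'}{2r^{n-1}},\qquad p=\frac{\mu}{n-1}\,\frac{rN'}{N},\qquad\text{where}\quad \frac{rN'}{N}=\frac{2r^2/L^2+(n-2)\,m\,r^{2-n}}{2Z}. \tag{3.2}$$

Since $Z\geq r^2/L^2+|m|r^{2-n}$, we have $|p|\leq|\mu|/2$ everywhere. For $r\geq2$ we also have $\mu\geq0$ and $p\geq-\mu/4$.

By (2.2), switching on $A$ adds exactly the following terms to the stress tensor:

$$\begin{aligned}
T(u,u)&:\quad \tfrac38N^2F^2,\\
T(u,e_i)&:\quad j_i=\tfrac1{2N^2}\nabla^k(N^3F_{ki}),\\
T(e_i,e_j)&:\quad N^2\big(\tfrac12F_{ik}F_j{}^k-\tfrac18F^2\delta_{ij}\big).
\end{aligned}$$

The nonzero eigenvalues of $F_{ik}F_j{}^k$ are positive and come in pairs, so they are at most $F^2/2$. The added stress therefore has operator norm at most $N^2F^2/8$.

Let $v,\tilde v$ be spatial vectors of norm at most one, and let $v_\parallel$ be the part of $v$ tangent to the sphere. Then

$$T(u+v,u+\tilde v)\geq\mu-|p|+\tfrac14N^2F^2-2|j|,$$

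$$\bar T(u+v,u+v)\geq\mu\Big(1-\frac{1-|v|^2}{n-1}\Big)+p\big(1-|v|^2+|v_\parallel|^2\big)+\tfrac14N^2F^2-2|j| .$$

In the second line, the coefficient of $\mu$ lies in $[\frac12,1]$ and that of $p$ lies in $[0,1]$. So both energy conditions follow from

$$\tfrac14N^2F^2\geq2|j|+2|\mu|\qquad\text{for }r\leq2, \tag{3.3}$$

$$|j|\leq\mu/8\qquad\text{for }r\geq2. \tag{3.4}$$

For $r\geq2$ we have $A=\lambda a\xi$. The form $\xi$ is a Killing form of the unit sphere $S^{n-1}$. On that sphere it is divergence-free and obeys $\nabla^b(d\xi)_{bc}=-2(n-2)\xi_c$. Hence

$$j=\frac{\lambda}{2N^2}\Big[r^{3-n}\sqrt Z\,\big(r^{n-3}\sqrt Z\,N^3a'\big)'-\frac{2(n-2)N^3a}{r^2}\Big]\xi,\qquad|\xi|\leq\frac1r. \tag{3.5}$$

On $1\leq r\leq2R$ we have $a=r^{2-n}/N^2$, and (3.2) gives

$$r^{n-3}\sqrt Z\,N^3a'=-e^{\delta}\Big(\frac{n-2}{r^2}+\frac n{L^2}\Big). \tag{3.6}$$

In particular $a'<0$ on that interval.

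### 3.2 The core

We first show that $F$ has no zero in the ball $r\leq2$. On the axis $\sigma=0$,

$$F/\lambda=2(a/r^2)\,dx\wedge dy\neq0 .$$

Off the axis, let $\phi$ be the angle in the $xy$-plane and put $\psi=a\sigma^2/r^2$. Then

$$F/\lambda=d\psi\wedge d\phi+d(\zeta\sigma^2)\wedge dz .$$

Contracting with $\partial_\phi$ shows that $F=0$ requires $d\psi=0$. Since $\partial_r\psi=a'\sigma^2/r^2$, equation (3.6) then forces $r<1$. At such a point $\zeta=1$, so $F/\lambda=2\sigma\,d\sigma\wedge dz\neq0$.

In this ball $N$, $h$ and $A/\lambda$ are independent of $\lambda$ and $R$, and depend smoothly on $L^{-2}\in[0,\frac14]$. By compactness there are constants $c,C>0$, depending only on $n$ and $\theta$, with

$$N^2F^2\geq c\lambda^2,\qquad|j|\leq C\lambda,\qquad|\mu|\leq C .$$

So (3.3) holds for all large $\lambda$, uniformly in $R$ and $L$.

The circle $r=\sigma=\frac14$ at fixed $t$ has

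$$g_{\phi\phi}=\sigma^2-\lambda^2N^2\sigma^4 .$$

This is negative for large $\lambda$, again uniformly, and the circle is then a CTC. We fix $\lambda$ large enough for both conclusions.

### 3.3 The shell

It remains to prove (3.4). We use $L\geq R$. On $R\leq r\leq4R$, the functions $Z^{\pm1}$ and $N^{\pm1}$ and their first two derivatives with respect to $r/R$ are then bounded by constants depending only on $n$ and $\theta$.

For $2\leq r\leq2R$, insert (3.6) into (3.5). The terms without $\delta'$ cancel. Using $\delta'=r\mu/((n-1)Z)$, we obtain

$$j=-\frac{\lambda\,\mu\,r^{2-n}}{2(n-1)NZ}\Big(n-2+\frac{nr^2}{L^2}\Big)\xi. \tag{3.7}$$

There are four ranges of $r$ to consider.

- For $2\leq r\leq R$ we have $\mu=0$, so $j=0$ by (3.7).
- For $R\leq r\leq2R$, equation (3.7) gives $|j|\leq C\lambda R^{1-n}\mu$.
- For $2R\leq r\leq3R$, the function $R^{n-2}a$ and its first two derivatives with respect to $r/R$ are bounded. So (3.5) gives $|j|\leq C\lambda R^{-n-1}$. Also $\mu\geq cR^{-n}$, because $\theta'$ has a positive minimum on $[\frac13,\frac23]$. Hence $|j|\leq C\lambda\mu/(cR)$.
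- For $r\geq3R$ we have $j=0$.

Thus (3.4) holds once $R$ is large compared with $\lambda$, for every $L\geq R$.

### 3.4 Global properties

Along an affinely parametrized geodesic $\gamma=(t,\mathbf x)$, the energy $\mathsf e=N^2(\dot t+A(\dot{\mathbf x}))$ is conserved, and

$$|\dot{\mathbf x}|_h^2=g(\dot\gamma,\dot\gamma)+\mathsf e^2/N^2 .$$

Here $N$ is bounded away from zero and $h$ is complete. On any finite parameter interval, $(\mathbf x,\dot{\mathbf x})$ therefore stays in a compact set and $\dot t$ stays bounded. So the metric is geodesically complete.

Multiplying $g$ by a constant preserves completeness, the CTCs and the energy conditions. For $\Lambda=0$, take $L=\infty$ and rescale the tube to the required size. For $\Lambda<0$, take $L/R$ sufficiently large and rescale $L$ to the required AdS radius. This proves Theorem 3. ∎

The total mass of these spacetimes is zero. Multiplying the second term of $m$ by a constant in $(0,1)$ gives, by the same proof, a Schwarzschild or Schwarzschild–AdS exterior of negative mass. Neither case contradicts the positive mass theorem. In a simply connected spacetime, a properly embedded connected spacelike hypersurface without boundary is achronal. Here every event lies on a CTC, so no such hypersurface exists.

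The $dz$ term in (3.1) is essential. Suppose that in any dimension $h=\hat h+J^2d\phi^2$ and $A=\psi\,d\phi$, with $\hat h$, $J$, $N$ and $\psi$ defined on the space of $\phi$-orbits. The circles have Fermat length $\ell=2\pi(J/N-\psi)$. Repeating the computation of section 2.2, with $\beta$ replaced by the vector $\nabla\psi/J$, gives

$$\mathrm{div}_{\hat h}(N^2\nabla\ell)+\frac{N^3}{J}\nabla\psi\cdot\nabla\ell=-2\pi NJ\,T(k,k).$$

Since $\ell=0$ on a regular axis, the NEC and the maximum principle exclude a bounded region where $\ell<0$. (A related pointwise statement about light rings appears in [18].) Bonnor's cloud belongs to this class of metrics, so its singularity cannot be smoothed within the class while keeping both the NEC and the CTCs. The $dz$ term takes our metrics outside the class, and it requires a third space dimension.

## 4 Outlook

For smooth stationary spacetimes with complete noncompact space, the classical energy conditions exclude localized CTCs in three dimensions and in no higher dimension. In three dimensions the required violation of the NEC is bounded below by (2.7). In higher dimensions, even the DEC together with an exactly vacuum exterior does not protect chronology.

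Our 3D argument, like that of [6], needs the Killing vector to be timelike. In an ergoregion $h$ is no longer Riemannian, and the equidistant flow would have to be replaced. We have also not treated thin shells, which [6] allows in the symmetric case.

The matter in section 3 is specified only by its stress tensor. It remains open whether similar solutions exist in a theory with a known holographic dual. In the examples of [6, 19], CTCs are signalled by the violation of a unitarity bound on the boundary charges. The metrics of Theorem 3 have the vacuum boundary stress tensor. For $D\geq4$, an argument that excludes bulk CTCs must therefore use more than the asymptotic metric and the pointwise energy conditions, for instance the matter field equations or boundary correlators that probe the interior.
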